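\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\caH}{{\mathcal H}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Es}{E_\star}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The exact bound state spectrum of dynamical Abelian anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

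\begin{abstract}
We solve the spectral problem for one charge and one flux in the dynamical Abelian quantum double models of Bachmann, Nachtergaele and Vadnerkar. For the self-dual models, at every total momentum, braiding phase and coupling, we find the number of bound states, their energies, their wave functions and their rate of decay. The energies solve an explicit equation in elliptic functions, and the critical couplings are elementary. The continuum is absolutely continuous, has no eigenvalue in its interior, and has eigenvalues at its edges only in a list of cases that we give. Bound states had previously been proved to exist near two lines in the Brillouin zone. We obtain a necessary and sufficient condition for four of them to exist throughout the zone.
\end{abstract}

\maketitle

\section{Introduction}

A charge tied to a magnetic flux is the standard picture~\cite{Wilczek} of the exotic statistics that Leinaas and Myrheim found to be possible in the plane~\cite{LM}. Such statistics have since been detected in quantum Hall devices~\cite{Bartolomei,Nakamura}. Kitaev's quantum double models~\cite{Kitaev} realize charges and fluxes as excitations of a quantum spin system, but these excitations do not move. Once they are allowed to, it becomes a dynamical question whether a charge and a flux stay together.

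Bound states of excitations of the toric code in a magnetic field have been studied by perturbative and numerical methods~\cite{Vidal,Kamfor}. A setting suited to rigorous analysis was introduced by Nachtergaele and Sherman~\cite{NS} for the toric code, and by Bachmann, Nachtergaele and Vadnerkar~\cite{BNV} for all finite Abelian groups. There, charges and fluxes hop with amplitude $\lambda$, and an adjacent charge and flux have an additional hopping amplitude $\rho$. At fixed total momentum $k$, the essential spectrum of the pair is computed in~\cite{BNV}, and eigenvalues are excluded if $\rho=0$. The main spectral theorem of that paper gives four exponentially localized, possibly degenerate, bound states if $|1+\rho/\lambda|>1$ and $k$ is close enough to one of the lines $k_x=\frac\pi4$, $k_y=\frac\pi4$. On these lines the relative motion is one-dimensional, and the energies do not depend on the braiding phase. Further away, the evidence for $\lambda\rho\neq0$ was numerical.

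In this paper we solve the problem for all values of the parameters, see Theorem~\ref{thm:main}. Write the braiding phase as $\ep{\pm2\pi\iu\alpha}$ with $0\le\alpha\le\frac12$. There are zero, two or four eigenvalues outside the continuum, and the couplings at which their number changes are elementary functions of $k$ and $\alpha$. In particular, for $\alpha\ne0$, there are four at every momentum other than the Dirac points, where the Hamiltonian vanishes, if and only if
\begin{equation}\label{uniform}
\frac\rho\lambda>\frac{\cos\frac{\pi\alpha}2}{1+\alpha-\cos\frac{\pi\alpha}2}
\qquad\text{or}\qquad
\frac\rho\lambda<-\frac{\cos\frac{\pi\alpha}2}{\cos\frac{\pi\alpha}2-1+\alpha}.
\end{equation}
For the toric code these two numbers are $(2+3\sqrt2)/7$ and $-(2+\sqrt2)$. We give the exact equation for the energies and the sharp decay rate of the eigenfunctions. We exclude singular continuous spectrum and eigenvalues inside the continuum, and we find all eigenvalues at its edges. For $\rho/\lambda>0$ and $\alpha\neq\frac12$ we prove the splitting of the four branches that was seen numerically in~\cite{BNV}. Finally, the binding energies generically vanish at the critical couplings with the exponents $1/\alpha$ and $1/(1-\alpha)$. Threshold laws that depend on the statistics were proposed as a signature of anyons in~\cite{Morampudi}.

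The solution requires the Green function of an anisotropic square lattice with one flux tube, at the sites next to the tube. We write it as a contour integral of plane waves, with a contour that turns with the point of observation. This method is due to Sommerfeld in the continuum. It was developed for lattice Laplacians without flux by Kenyon~\cite{Kenyon} and, in the elliptic form needed here, by Boutillier, de~Tili\`ere and Raschel~\cite{BdTR}. Shanin and Korolkov~\cite{SK} applied it to branched lattices, and Dub\'edat~\cite{Dubedat} treated discrete holomorphic functions with monodromy. For the isotropic lattice, closely related exact results are the band edge Green function with flux $\pi$ of Kenyon and Wilson~\cite{KW} and the elliptic formulas of Budd~\cite{Budd} for the winding of random walks. We derive the formula that we need from the beginning.

Section~\ref{sec:model} recalls the Hamiltonian and splits it into two symmetry sectors. Section~\ref{sec:spectrum} treats the continuous spectrum first, then the Green function, and then the bound states. It ends with the models that lack the duality symmetry.

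\section{The model}\label{sec:model}

\subsection{The Hamiltonian of a charge-flux pair}

Fix a charge $\chi$ and a flux $g$, and let $\omega=\chi(g)$. In what follows $\omega$ may be any complex number of modulus one. We divide the relative coordinate of~\cite{BNV} by two, so that it ranges over $\Lambda=(\bbZ+\frac12)^2$. Let $Y$ be the adjacency operator of the vertical bonds of $\Lambda$. Let $X$ be that of the horizontal bonds, except that for $x_2<0$
\[
\langle(\tfrac12,x_2)|X|(-\tfrac12,x_2)\rangle=\omega,\qquad
\langle(-\tfrac12,x_2)|X|(\tfrac12,x_2)\rangle=\overline\omega .
\]
Let $\Pi$ be the projection onto the four sites $S=\{\pm\frac12\}^2$. By \cite[Section~3.4]{BNV}, the self-dual Hamiltonian at total momentum $k$ is, after subtraction of a constant, the operator
\[
K^{\chi,g}_{\lambda,\rho}(k)=\lambda L+\rho\,\Pi L\Pi,\qquad L=2\cos(2k_x)X+2\cos(2k_y)Y,
\]
on $\ell^2(\Lambda)$. For $\lambda=0$ this is a $4\times4$ matrix, diagonalized in~\cite{BNV}. We assume $\lambda\ne0$ and set
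\[
a=2|\lambda\cos 2k_x|,\qquad b=2|\lambda\cos 2k_y|,\qquad t=\rho/\lambda,\qquad \Es=2(a+b).
\]
Conjugation by $(-1)^{x_1-1/2}$ changes the sign of $X$ only, and similarly for $Y$. Hence $K^{\chi,g}_{\lambda,\rho}(k)$ is unitarily equivalent to
\begin{equation}\label{Ht}
H_t=H_0+tM,\qquad H_0=aX+bY,\qquad M=\Pi H_0\Pi .
\end{equation}
The reflection $x_1\mapsto-x_1$ exchanges $\omega$ and $\overline\omega$, so we may take $\overline\omega=\ep{2\pi\iu\alpha}$ with $0\le\alpha\le\frac12$. Clearly $\|H_0\|\le\Es$. The essential spectrum is $[-\Es,\Es]$ by \cite[Section~3.4]{BNV}.

At the Dirac points, $a=b=0$, we have $H_t=0$. If exactly one of $a,b$ vanishes, $H_t$ is a direct sum of chains, and it is solved in~\cite{BNV}: there are two doubly degenerate eigenvalues $\pm(a+b)(|1+t|+|1+t|^{-1})$ if $|1+t|>1$, and none otherwise. \emph{Unless stated otherwise, we assume from now on that $a,b>0$.} We define $\beta,\beta'\in(0,\pi)$ by
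\begin{equation}\label{beta}
\cos\beta=\frac{a-b}{a+b},\qquad\sin\beta=\frac{2\sqrt{ab}}{a+b},\qquad\beta'=\pi-\beta .
\end{equation}

\subsection{Symmetries}\label{sec:sym}

\subsubsection{The half turn}
Let $\tilde\Lambda$ be the set of points $x\in\Lambda$ together with a choice of $\arg x\in\bbR$. Two of them are adjacent if they are adjacent in $\Lambda$ and their arguments differ by less than $\pi$. This graph is the union of the quadrants $Q_j=\{j\frac\pi2<\arg x<(j+1)\frac\pi2\}$, $j\in\bbZ$. Let $s_j$ be the corner of $Q_j$. As vectors, $s_0=(\frac12,\frac12)$, $s_1=(-\frac12,\frac12)$ and $s_{j+2}=-s_j$. Let $R$ be the rotation that increases $\arg x$ by $\pi$.

We identify $\Lambda$ with $Q_{-1}\cup\dots\cup Q_2$ and extend wave functions by $\psi(R^2x)=\ep{2\pi\iu\alpha}\psi(x)$. Then $X$ and $Y$ become the horizontal and vertical adjacency operators of $\tilde\Lambda$, without phases, and they commute with $R$. Let $\caH_\sigma$ be the Hilbert space of functions on $\tilde\Lambda$ with
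\[
\psi(Rx)=-\ep{\iu\pi\sigma}\psi(x),\qquad\|\psi\|^2=\sum_{x\in Q_0\cup Q_1}|\psi(x)|^2<\infty .
\]
The decomposition $\ell^2(\Lambda)\simeq\caH_\alpha\oplus\caH_{\alpha-1}$ reduces $H_t$. Complex conjugation on $\tilde\Lambda$ maps $\caH_{\alpha-1}$ onto $\caH_{1-\alpha}$ and commutes with $H_t$. Hence the spectrum of $H_t$ is the union, with multiplicities, of its spectra in the two \emph{sectors}
\[
\sigma=\alpha\qquad\text{and}\qquad\sigma=1-\alpha .
\]
We shall study all $\sigma\in[0,1]$. In $\caH_\sigma$, the range of $\Pi$ has the orthonormal basis $|0\rangle,|1\rangle$, where $|j\rangle$ is supported on the $R$-orbit of $s_j$ and equals $1$ at $s_j$. In this basis,
\begin{equation}\label{M}
M=\begin{pmatrix}0&\overline m\\ m&0\end{pmatrix},\qquad m=a-b\,\ep{\iu\pi\sigma}.
\end{equation}

\subsubsection{Further symmetries}
Multiplication by $(-1)^{x_1+x_2}$ preserves $\caH_\sigma$ and anticommutes with $H_t$. The spectrum in each sector is therefore symmetric about $0$.

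Let $r$ be the reflection $\arg x\mapsto\pi-\arg x$. The antiunitary involution $(J\psi)(x)=\overline{\psi(rx)}$ preserves $\caH_\sigma$, commutes with $H_t$, and exchanges $|0\rangle$ and $|1\rangle$.

Finally, the rotation by $\frac\pi2$ is a unitary operator on $\caH_\sigma$ that exchanges the roles of $a$ and $b$.

\section{Spectral analysis of the charge-flux pair}\label{sec:spectrum}

\subsection{The scattering states}

In this subsection we work on $\ell^2(\Lambda)$ and allow any perturbation supported on $S$. Without flux, the absence of embedded eigenvalues is a Rellich type theorem, see~\cite{IM}. The conjugate operator below is adapted from the virial argument of~\cite{BNV}, which follows~\cite{GS}.

\begin{prop}\label{prop:ac}
Let $V=\Pi V\Pi$ be self-adjoint. Then $H=H_0+V$ has no eigenvalue in $(-\Es,\Es)$ and no singular continuous spectrum.
\end{prop}

\begin{proof}
Let $H\psi=E\psi$ with $|E|<\Es$. Then $c=(H_0-E)\psi$ is supported on $S$. Write $\hat\psi_{x_1}(p)=\sum_{x_2}\psi(x_1,x_2)\ep{\iu(x_2-1/2)p}$. For $|x_1|\ge\frac32$,
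\[
a(\hat\psi_{x_1+1}+\hat\psi_{x_1-1})=(E-2b\cos p)\hat\psi_{x_1}.
\]
On the non-empty open set $I=\{p:|E-2b\cos p|<2a\}$, this recursion has no non-zero square summable solution on a half-line. Thus every $\hat\psi_{x_1}$ vanishes almost everywhere on $I$. Split $\hat\psi_{-1/2}=\phi_++\phi_-$ according to the sign of $x_2$. The equation on the column $x_1=\frac12$, together with $\phi_++\phi_-=0$, gives
\begin{equation}\label{Riesz}
a(\omega-1)\phi_-=\hat c_{1/2},\qquad a(\omega-1)\phi_+=-\hat c_{1/2}\qquad\text{a.e. on }I .
\end{equation}
A function in the Hardy space $H^2$ that vanishes on a set of positive measure is zero \cite[Theorem~17.18]{Rudin}. Since $\phi_\pm$ have one-sided Fourier series and $\hat c_{1/2}$ is a trigonometric polynomial, \eqref{Riesz} holds on the whole circle. The same argument applies with the two columns exchanged.

If $\omega=1$, we obtain $c=0$, so $\psi$ solves the free eigenvalue equation in the plane. If $\omega\ne1$, adding the two equations shows that $\psi$ vanishes on the columns $x_1=\pm\frac12$. It then solves the free Dirichlet eigenvalue equation in each half-plane. In both cases a Fourier or sine transform gives $\psi=0$.

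For the second claim we use Mourre's theorem~\cite{Mourre} in the following form. Suppose that $A$ is self-adjoint and that $[H,A]$ and $[[H,A],A]$ are bounded. If, on an open interval $U$, $1_U(H)\iu[H,A]1_U(H)\ge C1_U(H)$ holds up to a compact operator with some $C>0$, then $H$ has no singular continuous spectrum in $U$.

Take $A=A_1+A_2$ with $A_1=\frac\iu2[X,x_1^2]$ and $A_2=\frac\iu2[Y,x_2^2]$. This is a nearest neighbour operator with coefficients $O(|x|)$. Finitely supported functions are thus analytic vectors, and $A$ is essentially self-adjoint on them. The operator $A_j$ has no matrix element across the line $x_j=0$, so $[Y,A_1]=[X,A_2]=0$. Writing $X=T+T^*$ with $T$ the unitary magnetic translation, we find $\iu[X,A_1]=-(T-T^*)^2=4-X^2$, and likewise for $Y$. Therefore
\[
\iu[H,A]=a(4-X^2)+b(4-Y^2)+\iu[V,A].
\]
The last term is a finite matrix, and the second commutator is bounded as well. Since $[X,Y]$ has finite rank, $X$ and $Y$ commute in the Calkin algebra, with joint spectrum in $[-2,2]^2$. On this square, $a(4-y_1^2)+b(4-y_2^2)$ is positive except at the corners. The Mourre estimate therefore holds on every bounded interval whose closure avoids the points $\pm2a\pm2b$. A finite set carries no continuous measure, and the claim follows.
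\end{proof}

\subsection{Reduction to a two by two matrix}

We now fix a sector $\sigma\in[0,1]$. For $E>\Es$, let
\[
G(E)=\Pi(E-H_0)^{-1}\Pi=\begin{pmatrix}G_{00}&\overline{G_{10}}\\ G_{10}&G_{00}\end{pmatrix}.
\]
The diagonal entries agree because of the symmetry $J$. By~\eqref{M}, the eigenvalues of $MG(E)$ are
\begin{equation}\label{mu}
\mu_\pm(E)=\re(\overline mG_{10})\pm\sqrt{|m|^2G_{00}^2-\big(\im(\overline mG_{10})\big)^2}.
\end{equation}
The Birman--Schwinger principle takes the following form.

\begin{prop}\label{prop:BS}
If $m\neq0$, then $\mu_+$ and $-\mu_-$ are positive, continuous and strictly decreasing, and tend to $0$ as $E\to\infty$. A number $E>\Es$ is an eigenvalue of $H_t$ in $\caH_\sigma$ if and only if $t\mu_+(E)=1$ or $t\mu_-(E)=1$. It is then simple, with eigenvector $(E-H_0)^{-1}c$, where $c$ spans the kernel of $1-tMG(E)$.
\end{prop}

\begin{proof}
The maps $\psi\mapsto tM\psi$ and $c\mapsto(E-H_0)^{-1}c$ are mutually inverse between $\ker(H_t-E)$ and $\ker(1-tMG(E))$. The matrix $G(E)$ is positive definite, has a negative definite derivative, and tends to zero. Since $M$ has the eigenvalues $\pm|m|$, the remaining claims follow from
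\[
\pm\mu_\pm(E)=\max_{y\in\bbC^2\setminus\{0\}}\frac{\pm\langle y,My\rangle}{\langle y,G(E)^{-1}y\rangle}.\qedhere
\]
\end{proof}

We define the \emph{critical couplings} by
\begin{equation}\label{tpm}
t_\pm(\sigma)=1/\mu_\pm^\star,\qquad\mu_\pm^\star=\lim_{E\downarrow\Es}\mu_\pm(E).
\end{equation}
The case $m=0$ occurs only for $\sigma=0$ and $a=b$. There is then no perturbation in the sector, and we set $t_\pm(0)=\pm\infty$.

\subsection{The Green function next to the flux}

Let $0<\sigma<1$ and $E>\Es$. Put
\begin{equation}\label{modulus}
W=\sqrt{E^2-4(a-b)^2},\qquad\kappa=\frac{\sqrt{E^2-\Es^2}}W,\qquad\kappa'=\sqrt{1-\kappa^2}=\frac{4\sqrt{ab}}W .
\end{equation}
We use the Jacobi functions of modulus $\kappa$, with quarter periods $\sK,\sK'$, see \cite[Chapter~22]{DLMF}. Define $\delta\in(0,2\sK)$ by the first of the relations
\begin{equation}\label{delta}
\cn\delta=\frac{2(a-b)}E,\qquad\sn\delta=\frac WE,\qquad\dn\delta=\frac{2(a+b)}E .
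\end{equation}
The other two follow from~\eqref{modulus}. With $\tau=\pi\sK'/\sK$, let
\begin{equation}\label{Phi}
\Phi(u)=\frac\pi{2\sK}\sum_{n\in\bbZ}(-1)^n\varphi\Big(\frac{\pi u}{2\sK}+\iu n\tau\Big),\qquad\varphi(z)=\frac{\ep{\iu\sigma z}}{\sin z}.
\end{equation}
This series, a form of Kronecker's theta quotient, converges exponentially fast. It satisfies
\[
\Phi(u+2\sK)=-\ep{\iu\pi\sigma}\Phi(u),\qquad\Phi(u+2\iu\sK')=-\Phi(u).
\]
Its poles are simple and lie at $2\sK\bbZ+2\iu\sK'\bbZ$. Near the origin, $\Phi(u)=u^{-1}+\iu\gamma+O(u)$ with
\begin{equation}\label{gamma}
\gamma=\frac\pi{2\sK}\Big(\sigma+2\sum_{n\ge1}(-1)^n\frac{\sinh\sigma n\tau}{\sinh n\tau}\Big).
\end{equation}

\begin{thm}\label{thm:Green}
Let $0<\sigma<1$ and $E>\Es$. Set $\eta=\frac12W\gamma$ and $\zeta=\frac12W\Phi(\delta)$. Then
\begin{equation}\label{Green}
G_{00}=\frac{\eta}{2ab\sin\pi\sigma},\qquad G_{10}=\frac{\zeta-a-b\,\ep{\iu\pi\sigma}}{2\iu ab\sin\pi\sigma},
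\end{equation}
and
\begin{equation}\label{muE}
1+\mu_\pm(E)=\frac{\im(\overline m\zeta)\pm\sqrt{|m|^2\eta^2-\big(\re(\overline m\zeta)-a^2+b^2\big)^2}}{2ab\sin\pi\sigma}.
\end{equation}
\end{thm}

\begin{proof}
\emph{Plane waves.} We use the massive exponentials of~\cite{BdTR}, in a parametrization adapted to our lattice. Let
\[
f(u)=\frac{\dn u-\cn u}{\kappa'\sn u}=\frac{\kappa'\sn u}{\dn u+\cn u}.
\]
This function is odd and real on $\bbR$. The standard rules for the Jacobi functions and~\eqref{delta} give
\[
f(u+2\sK)=-\frac1{f(u)},\quad f(u+2\iu\sK')=-f(u),\quad\frac{f'}f=\frac1{\sn},\quad f'(0)=\frac{\kappa'}2,\quad f(\delta)=\sqrt{\frac ba}.
\]
Modulo $2\iu\sK'$, its zeros are at $4\sK\bbZ$ and its poles at $2\sK+4\sK\bbZ$, all of them simple. On the lines $\re u=\pm\sK$ we have $\overline{f(u)}=f(\pm2\sK-u)=1/f(u)$. By the maximum principle,
\begin{equation}\label{fbound}
|f(u)|\le1\qquad\text{for }|\re u|\le\sK .
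\end{equation}
Let $u_0=0$, $u_1=\delta$, $u_{j+2}=u_j+2\sK$, and $\xi_j(u)=\iu f(u-u_j)$. Then $\xi_{j+2}=1/\xi_j$. Every $x\in\Lambda$ has the form $ls_0+ns_1$ with integers $l,n$ of odd sum, and we put $e_x=\xi_0^l\xi_1^n$. It follows that $e_x=\xi_j^l\xi_{j+1}^n$ whenever $x=ls_j+ns_{j+1}$, and that
\[
e_x(u+2\iu\sK')=-e_x(u),\qquad e_{-x}(u+2\sK)=e_x(u).
\]
A unit step to the right multiplies $e_x$ by $\xi_0/\xi_1$, and a unit step upwards multiplies it by $\xi_0\xi_1$. The difference operator $aX+bY$ on $\tilde\Lambda$ therefore multiplies $e_x(u)$ by
\[
D(u)=\frac1{f(u)}\Big(af(u-\delta)-\frac b{f(u-\delta)}\Big)+f(u)\Big(\frac a{f(u-\delta)}-bf(u-\delta)\Big).
\]
The function $D$ has the periods $2\sK$ and $2\iu\sK'$, and at most simple poles at $0$ and $\delta$. The first bracket vanishes at $0$, so there is no pole there. An elliptic function with at most one simple pole is constant. The derivative of the first bracket at $0$ is $2\sqrt{ab}/\sn\delta$, so
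\[
D=\frac{4\sqrt{ab}}{\kappa'\sn\delta}=E .
\]
Thus $x\mapsto e_x(u)$ solves the difference equation $(E-H_0)e=0$.

\emph{The contour integral.} The product $e_x\Phi$ is meromorphic on the cylinder $\bbC/2\iu\sK'\bbZ$, with poles only among the points $u_j$. Let $C_j$ be the circle $\re u=u_j$, oriented upwards. We claim that $(E-H_0)^{-1}|0\rangle$ is the function
\begin{equation}\label{Sommerfeld}
\Psi(x)=-\frac1{2\pi\sqrt{ab}}\int_{C_j}e_x(u)\Phi(u)\,du,\qquad x\in Q_j .
\end{equation}
A point of $Q_j$ is $x=ls_j+ns_{j+1}$ with $l>|n|$. So $e_x$ vanishes at $u_j$, and the integrand is regular on $C_j$. If $n\ge1$, then $e_x$ vanishes at $u_{j+1}$ too, and $C_j$ may be moved to any position up to and including $C_{j+1}$. If $n\le-1$, it may likewise be moved as far as $C_{j-1}$.

Translation by $2\sK$ shows that $\Psi(Rx)=-\ep{\iu\pi\sigma}\Psi(x)$. Moreover, $\Psi$ is bounded. Indeed, for $n\ne0$ we move the contour halfway to $C_{j\pm1}$, where $|e_x|\le1$ by~\eqref{fbound}. For $n=0$ we have $|e_x\Phi|\le|\xi_j\Phi|$ on $C_j$.

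A bond between $Q_j$ and $Q_{j+1}$ has the ends $(n+1)s_j+ns_{j+1}$ and $ns_j+(n+1)s_{j+1}$, with $n\ge0$. If $n\geq1$, either of $C_j,C_{j+1}$ can be used at both ends. Hence, if $x$ is not a corner, one contour serves for $x$ and its four neighbours, and $((E-H_0)\Psi)(x)=0$. At a corner $s_j$ we must also move the contours of $s_{j\pm1}$ to $C_j$. Since $\xi_{j\pm1}$ are regular at $u_j$, the only obstacle is a pole of $\Phi$. There is none for $j=1$, so $((E-H_0)\Psi)(s_1)=0$. For $j=0$ we move all five contours slightly to the right of $C_0$. Only the contour of $s_{-1}$ crosses a pole, with residue $\xi_{-1}(0)=\iu\sqrt{a/b}$. The bond from $s_0$ to $s_{-1}$ has weight $b$, so
\[
((E-H_0)\Psi)(s_0)=-b\cdot\frac{-1}{2\pi\sqrt{ab}}\cdot(-2\pi\iu)\cdot\iu\sqrt{a/b}=1 .
\]
We have shown that $(E-H_0)\Psi=|0\rangle$. On bounded functions $H_0$ has norm at most $\Es<E$, so the bounded solution is unique. This proves the claim.

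\emph{Residues.} A translation by $4\sK$ multiplies $\xi_j\Phi$ by $\ep{2\pi\iu\sigma}$. The residue theorem between $C_j$ and $C_j+4\sK$ therefore gives, for $j=0,1$,
\[
G_{j0}=\Psi(s_j)=-\frac{\ep{-\iu\pi\sigma}}{2\sqrt{ab}\sin\pi\sigma}\sum_{u_j<u<u_j+4\sK}\operatorname{Res}_u(\xi_j\Phi).
\]
For $j=0$ the only pole is at $2\sK$. We have $(\xi_0\Phi)(2\sK+u)=\iu\ep{\iu\pi\sigma}\Phi(u)/f(u)$, and $f$ is odd, so the residue is $-2\gamma\ep{\iu\pi\sigma}/\kappa'$. For $j=1$ there are simple poles at $2\sK$, $2\sK+\delta$ and $4\sK$, with the residues
\[
-\iu\ep{\iu\pi\sigma}\sqrt{a/b},\qquad 2\iu\ep{\iu\pi\sigma}\Phi(\delta)/\kappa',\qquad-\iu\ep{2\pi\iu\sigma}\sqrt{b/a}.
\]
Since $2\sqrt{ab}/\kappa'=W/2$, this gives~\eqref{Green}. Finally, \eqref{muE} follows from~\eqref{mu} and the identity $\overline m(a+b\,\ep{\iu\pi\sigma})=a^2-b^2+2\iu ab\sin\pi\sigma$.
\end{proof}

The sectors $\sigma=0,1$ belong to the trivial flux $\omega=1$, where the Fourier transform suffices. With
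\[
\langle F\rangle_E=\int_{[-\pi,\pi]^2}\frac{F(p)}{E-2a\cos p_1-2b\cos p_2}\,\frac{d^2p}{(2\pi)^2},
\]
it gives
\begin{equation}\label{free}
G_{00}=\langle1-(-1)^\sigma\cos p_1\cos p_2\rangle_E,\qquad G_{10}=\langle\cos p_1-(-1)^\sigma\cos p_2\rangle_E .
\end{equation}

\subsection{The edge of the continuum}

As $E\downarrow\Es$, the modulus tends to zero and the elliptic functions become trigonometric.

\begin{prop}\label{prop:edge}
Let $0<\sigma<1$, $\nu=1-\sigma$ and $v=(1,\ep{-\iu\nu\beta})^{\mathrm T}$. There are a positive definite matrix $G^\star$ and a constant $C>0$ such that, as $E\downarrow\Es$,
\begin{equation}\label{expansion}
G(E)=G^\star-h(E)\,vv^*+O(E-\Es),\qquad h(E)\sim C(E-\Es)^\nu .
\end{equation}
The critical couplings are given by
\begin{multline}\label{critical}
1+\frac1{t_\pm(\sigma)}=\frac{a+b}{2ab\sin\pi\sigma}\Big[a\sin\sigma\beta+b\sin\sigma\beta'\\
\pm\sqrt{\sigma^2(a^2+b^2-2ab\cos\pi\sigma)\sin^2\beta-\big(a(1-\cos\sigma\beta)-b(1-\cos\sigma\beta')\big)^2}\,\Big].
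\end{multline}
In the two remaining sectors, $t_+(1)=0$ and
\begin{equation}\label{critical0}
\frac1{t_-(1)}=-\frac{(a+b)(a\beta+b\beta'-2\sqrt{ab})}{2\pi ab},\qquad
\frac1{t_\pm(0)}=\frac{(a-b)(a\beta-b\beta')\pm2|a-b|\sqrt{ab}}{2\pi ab}.
\end{equation}
\end{prop}

\begin{proof}
The nome $q=\ep{-\tau}\sim\kappa^2/16$ is asymptotic to a positive multiple of $E-\Es$. Up to errors $O(q)$, we have $\sK=\frac\pi2$, $W=4\sqrt{ab}$ and $\delta=\beta$. Uniformly in real $z$ and $n\ge1$,
\[
\varphi(z+\iu n\tau)=O(q^n),\qquad\varphi(z-\iu n\tau)=2\iu\ep{-\iu\nu z}q^{n\nu}+O(q^n),\qquad\frac{\sinh\sigma n\tau}{\sinh n\tau}=q^{n\nu}+O(q^n).
\]
We sum the geometric series in \eqref{Phi} and~\eqref{gamma}. With $\varepsilon=q^\nu/(1+q^\nu)$, the result is
\[
\zeta=(a+b)\ep{\iu\sigma\beta}-4\iu\sqrt{ab}\,\varepsilon\,\ep{-\iu\nu\beta}+O(q),\qquad
\eta=(a+b)\sigma\sin\beta-4\sqrt{ab}\,\varepsilon+O(q).
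\]
Inserting this in~\eqref{Green} gives~\eqref{expansion} with $h=2\varepsilon/(\sqrt{ab}\sin\pi\sigma)$. By monotonicity, $G^\star\ge G(E)>0$. In the limit, $\overline m\zeta=(a+b)(a\ep{\iu\sigma\beta}-b\,\ep{-\iu\sigma\beta'})$, and \eqref{muE} becomes~\eqref{critical}.

For $\sigma=0,1$ we insert in \eqref{free} and~\eqref{mu} the classical values
\[
\langle1\rangle_{\Es}=\infty,\quad\langle1-\cos p_1\rangle_{\Es}=\frac{\beta'}{2\pi a},\quad\langle1-\cos p_2\rangle_{\Es}=\frac\beta{2\pi b},\quad\langle1-\cos p_1\cos p_2\rangle_{\Es}=\frac1{\pi\sqrt{ab}}.
\]
They are obtained by integrating over one momentum by residues, and using the cosine of half the other as a new variable.
\end{proof}

The rank one term in~\eqref{expansion} decides whether a state at a critical coupling is normalizable.

\begin{prop}\label{prop:threshold}
Let $\sigma\in[0,1]$. Then $\Es$ is an eigenvalue of $H_t$ in $\caH_\sigma$ if and only if $t=t_-(\sigma)$ and, in addition, $a=b$ or $\sigma=1$. It is then simple in $\caH_\sigma$.
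\end{prop}

\begin{proof}
If $H_0\psi=\Es\psi$, then $|\psi|$ is subharmonic and tends to zero at infinity, so $\psi=0$. By the spectral theorem, $(E-H_0)^{-1}(\Es-H_0)\to1$ strongly as $E\downarrow\Es$. Consequently $\psi\mapsto c=tM\psi$ maps $\ker(H_t-\Es)$ bijectively onto the space of those $c\in\Ran\Pi$ for which
\begin{equation}\label{edgeBS}
c\in\Ran(\Es-H_0)\qquad\text{and}\qquad c=tM\lim_{E\downarrow\Es}G(E)c .
\end{equation}

For $\sigma=0,1$, the first condition says that the Fourier transform of $c$ vanishes to second order at $p=0$. For $\sigma=0$ this transform is a combination of $\sin\frac{p_1}2\cos\frac{p_2}2$ and $\cos\frac{p_1}2\sin\frac{p_2}2$, so $c=0$. For $\sigma=1$ it is a combination of $\cos\frac{p_1}2\cos\frac{p_2}2$ and $\sin\frac{p_1}2\sin\frac{p_2}2$, so $c$ is a multiple of $(1,-1)^{\mathrm T}$. For this vector, the second condition is $t=t_-(1)$.

Now let $0<\sigma<1$, and let $\varrho_c$ be the spectral measure of $H_0$ in the vector $c$. By monotone convergence, the first condition holds if and only if
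\[
\frac{\langle c,(G^\star-G(E))c\rangle}{E-\Es}=\int\frac{d\varrho_c(y)}{(\Es-y)(E-y)}
\]
stays bounded as $E\downarrow\Es$. By~\eqref{expansion}, this means that $v^*c=0$. So we may take $c=(1,c_1)^{\mathrm T}$ with $c_1=-\ep{-\iu\nu\beta}$. Then
\[
MG^\star c=(z,\overline zc_1)^{\mathrm T},\qquad z=\overline m(G^\star_{10}+c_1G^\star_{00}),
\]
so $c$ is an eigenvector of $MG^\star$ if and only if $z$ is real.

By scaling, assume $a+b=1$. We use $\overline m\,\ep{-\iu\nu\beta}=a\ep{-\iu\nu\beta}+b\,\ep{\iu\nu\beta'}$ and the limits of $\zeta$ and $\eta$ to find
\[
2ab\sin(\pi\sigma)\im z=aF(\beta)-bF(\beta'),\qquad F(y)=1-\cos\sigma y+\sigma\sin y\sin\nu y .
\]
Here $F(0)=0$ and $F'(y)=(1-\nu^2)\sin y\cos\nu y$. Also $2b=\int_0^\beta\sin y\,dy$ and $2a=\int_0^{\beta'}\sin y\,dy$. Hence $z$ is real if and only if $\cos\nu y$ has the same average over $[0,\beta]$ and over $[0,\beta']$, with respect to the weight $\sin y$. Since $\cos\nu y$ is strictly decreasing on $[0,\pi]$, this happens exactly when $\beta=\beta'$, that is, when $a=b$. In that case $\overline mc_1=-|m|$, so $z=\mu_-^\star$ by~\eqref{mu}. The second condition in~\eqref{edgeBS} is then $t=t_-(\sigma)$.
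\end{proof}

\subsection{Bound states at all momenta}

We can now state the main result. When $\alpha=\frac12$, the value $\sigma=\frac12$ is counted twice.

\begin{thm}\label{thm:main}
Let $\lambda\neq0$, $\rho\in\bbR$, $t=\rho/\lambda$, and $\chi(g)=\ep{\pm2\pi\iu\alpha}$ with $0\le\alpha\le\frac12$. Let $k$ be any momentum with $\cos2k_x\cos2k_y\ne0$. The operator $K^{\chi,g}_{\lambda,\rho}(k)$ has the absolutely continuous spectrum $[-\Es,\Es]$ and no singular continuous spectrum. Its eigenvalues, with multiplicity, are those contributed by the two sectors $\sigma=\alpha$ and $\sigma=1-\alpha$ according to the following list, where $t_\pm(\sigma)$ are given by \eqref{critical} and~\eqref{critical0}.
\begin{enumerate}
\item[(i)] If $t>t_+(\sigma)$ or $t<t_-(\sigma)$, the sector contributes exactly two eigenvalues $\pm E_\sigma$. Here $E_\sigma$ is the unique solution in $(\Es,\infty)$ of
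\[
\mu_{\sgn t}(E)=\lambda/\rho,
\]
with $\mu_\pm$ given by~\eqref{muE}, or by \eqref{mu} and~\eqref{free} if $\alpha=0$.
\item[(ii)] If $t=t_-(\sigma)$, and either $|\cos2k_x|=|\cos2k_y|$ or $\sigma=1$, the sector contributes exactly the two eigenvalues $\pm\Es$.
\item[(iii)] In all other cases it contributes no eigenvalue.
\end{enumerate}
For an eigenfunction $\psi$ of the sector in case \emph{(i)} and $p\in\bbR^2$, the function $\ep{p\cdot x}\psi$ is in $\ell^2(\Lambda)$ if $2a\cosh p_1+2b\cosh p_2<E_\sigma$, and it is not if $2a\cosh p_1+2b\cosh p_2>E_\sigma$.
\end{thm}

\begin{proof}
The description of the spectrum follows from Propositions \ref{prop:ac}, \ref{prop:BS}, \ref{prop:edge} and~\ref{prop:threshold}, Theorem~\ref{thm:Green}, and the symmetry $E\mapsto-E$.

For the decay it suffices to consider $\psi=(E_\sigma-H_0)^{-1}c$, with $c$ supported on $S$. Write $\epsilon(p)=2a\cosh p_1+2b\cosh p_2$ and let $\mathcal D=\{p:\ep{p\cdot x}\psi\in\ell^2(\Lambda)\}$. Since $\|\ep{p\cdot x}H_0\ep{-p\cdot x}\|\le\epsilon(p)$, the Neumann series shows that $\mathcal D$ contains $\{\epsilon<E_\sigma\}$. The set $\mathcal D$ is convex by H\"older's inequality. It is symmetric under $p\mapsto-p$ because $|\psi(-x)|=|\psi(x)|$.

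Suppose that $\mathcal D$ contains a point with $\epsilon>E_\sigma$. Its interior then contains an arc of the curve $\epsilon=E_\sigma$, and we may assume $p_1>0$ on this arc. For $p$ on the arc, $\ep{p\cdot x}\psi$ is summable, so $\phi(x_1)=\sum_{x_2}\ep{p_2x_2}\psi(x_1,x_2)$ is $o(\ep{-p_1x_1})$ as $x_1\to\infty$. But $\phi(x_1+1)+\phi(x_1-1)=2\cosh(p_1)\phi(x_1)$ for $x_1\ge\frac32$. This forces $\phi(x_1)=0$ for all $x_1>0$. Since $p_2$ ranges over an interval, the identity theorem for Laurent series gives $\psi=0$ on the half-plane $x_1>0$. By symmetry $\psi=0$, a contradiction.
\end{proof}

The eigenfunction for $E_\sigma$ is explicit as well. It is $c_0\Psi+c_1J\Psi$, where $\Psi$ is given by~\eqref{Sommerfeld} and $(c_0,c_1)^{\mathrm T}$ spans the kernel of $1-tMG(E_\sigma)$.

As $b/a\to0$, the formulas give $t_+(\sigma)\to0$ and $t_-(\sigma)\to-2$, which recovers the condition $|1+\rho/\lambda|>1$ of~\cite{BNV}. At the other extreme $a=b$, which includes $k=0$, \eqref{critical} reduces to
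\begin{equation}\label{diagonal}
1+\frac1{t_\pm(\sigma)}=\frac{1\pm\sigma}{\cos\frac{\pi\sigma}2}.
\end{equation}
These are the momenta at which binding is hardest.

\begin{thm}\label{thm:uniform}
Let $\lambda\ne0$. If $|1+\rho/\lambda|\le1$, there is no eigenvalue outside $[-\Es,\Es]$ at any momentum. If $0<\alpha\le\frac12$, there are four such eigenvalues at every momentum other than the Dirac points if and only if \eqref{uniform} holds. If $\alpha=0$, there are at most two whenever $a=b$.
\end{thm}

\begin{proof}
Here we allow $ab=0$. If $|1+t|\le1$, the Schur test gives $\|H_t\|\le\Es$. For $\alpha=0$ and $a=b$, the sector $\sigma=0$ has $m=0$ and contributes nothing.

For fixed $t$, let $\mathcal E_\sigma(a,b)$ be the top of the spectrum in $\caH_\sigma$. The pair $\pm E_\sigma$ exists if and only if $\mathcal E_\sigma(a,b)>2(a+b)$. The function $\mathcal E_\sigma$ is convex, since $H_t$ is linear in $(a,b)$. It is symmetric in $a$ and $b$ by Section~\ref{sec:sym}. At fixed $a+b$, it is therefore non-decreasing in $|a-b|$. So the pair exists for all $(a,b)\ne(0,0)$ if and only if it exists for $a=b$.

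The right-hand side of~\eqref{diagonal} increases with $\sigma$ for the upper sign. For the lower sign it equals $\nu/\sin\frac{\pi\nu}2$, which decreases with $\sigma$. Both expressions equal $1$ at $\sigma=0$, so both $|t_\pm(\sigma)|$ decrease with $\sigma$. Hence both sectors bind if and only if the sector $\sigma=\alpha$ does. Solving \eqref{diagonal} for $t_\pm(\alpha)$ gives~\eqref{uniform}.
\end{proof}

\begin{rem}
The energy $E_\sigma$ is homogeneous of degree one in $(a,b)$. Under condition~\eqref{uniform}, the four sheets thus form complete cones at $k=(\frac\pi4,\frac\pi4)$. This is the exact range of couplings in which the Dirac cone found in~\cite{BNV} for $\lambda=0$ stays outside the continuum, apart from its tip.
\end{rem}

The way in which a bound state leaves the continuum depends on the braiding phase.

\begin{prop}\label{prop:exponent}
Let $0<\sigma<1$, and let $t_c=t_+(\sigma)$, or $t_c=t_-(\sigma)$ with $a\ne b$. As $t\to t_c$ from the side on which $E_\sigma$ exists,
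\[
E_\sigma-\Es\sim C\,|t-t_c|^{1/(1-\sigma)}
\]
for some $C>0$.
\end{prop}

\begin{proof}
Let $c$ be an eigenvector of $MG^\star$ for the simple eigenvalue $\mu^\star=1/t_c$. The corresponding left eigenvector is $(G^\star c)^*$. First order perturbation theory and~\eqref{expansion} give
\[
\mu(E)=\mu^\star\Big(1-h(E)\frac{|v^*c|^2}{\langle c,G^\star c\rangle}+o(h(E))\Big).
\]
We saw in the proof of Proposition~\ref{prop:threshold} that $v^*c\ne0$ in the present cases. The claim follows by solving $\mu(E)=1/t$.
\end{proof}

We turn to the degeneracy of the eigenvalues. The next statement is a lattice counterpart of the monotonicity in the flux proved by Helffer, Hoffmann-Ostenhof and Nadirashvili~\cite{HHN} for Schr\"odinger operators with a reflection symmetry.

\begin{prop}\label{prop:simple}
Let $t>0$ and $0\le\sigma<\sigma'\le1$. If $E_\sigma$ exists, then so does $E_{\sigma'}$, and $E_{\sigma'}>E_\sigma$. In particular, if $\rho/\lambda>0$, the eigenvalues in Theorem~\ref{thm:main} are all simple for $\chi(g)\ne-1$, and all double for $\chi(g)=-1$.
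\end{prop}

\begin{proof}
Since $E_\sigma$ is simple in its sector, its eigenvector can be chosen with $J\psi=\psi$. Then $\psi(s_0)\ne0$, for otherwise $M\psi=0$ and $E_\sigma$ would be an eigenvalue of $H_0$. In every sector, the $J$-invariant vectors correspond bijectively to their restrictions to $Q_0$, which carry half the squared norm. Write $\psi(x)=|\psi(x)|\ep{\iu\vartheta_x}$ on $Q_0$, and let $\theta=\frac\pi2(1-\sigma)$. At the mirror images of $x$ in $Q_1$ and $Q_{-1}$, the values of $\psi$ are $\overline{\psi(x)}$ and $\ep{2\iu\theta}\overline{\psi(x)}$. Therefore
\[
\tfrac12\langle\psi,H_t\psi\rangle=\sum_{x\sim y}w_{xy}\cos(\vartheta_x-\vartheta_y)+\sum_{x:\,x_1=1/2}w'_x\cos2\vartheta_x+\sum_{x:\,x_2=1/2}w''_x\cos2(\vartheta_x-\theta),
\]
with all sums inside $Q_0$. The weights are non-negative, summable, and depend only on $|\psi|,a,b,t$. Both $w'_{s_0}$ and $w''_{s_0}$ are positive.

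Let $d(\vartheta)=\dist(\vartheta,\pi\bbZ)$ and $\theta'=\frac\pi2(1-\sigma')<\theta$. We define a $J$-invariant vector in $\caH_{\sigma'}$ by keeping $|\psi|$ and using the phases
\[
\vartheta'_x=\frac{\theta'}\theta\min\{d(\vartheta_x),\theta\}.
\]
The triangle inequality for $d$ gives $\theta\le d(\vartheta_x)+d(\vartheta_x-\theta)$, and also
\[
|\vartheta'_x-\vartheta'_y|\le\dist(\vartheta_x-\vartheta_y,2\pi\bbZ),\qquad d(\vartheta'_x)\le\frac{\theta'}\theta d(\vartheta_x),\qquad d(\vartheta'_x-\theta')\le\frac{\theta'}\theta d(\vartheta_x-\theta).
\]
So no term of the quadratic form decreases. Since $d(\vartheta_{s_0})$ and $d(\vartheta_{s_0}-\theta)$ are not both zero, one of the two boundary terms at $s_0$ increases strictly. The norm is unchanged, so the top of the spectrum in $\caH_{\sigma'}$ exceeds $E_\sigma$.
\end{proof}

\begin{rem}
The condition $t>0$ cannot be dropped. Let $B=1+t$ with $|B|>1$. At $b=0$, the eigenvector for $E_\sigma$, restricted to $Q_0\cup Q_1$, lives on the row $x_2=\frac12$. It has parity $\sgn B$ and modulus proportional to $|B|^{-|x_1|}$. First order perturbation theory in $b$ gives
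\[
E_\sigma=a\big(|B|+|B|^{-1}\big)-b\,\sgn(B)\cos(\pi\sigma)\,\frac{B^3-B+1}{B^2}+O(b^2),
\]
locally uniformly in $B$. The cubic changes sign between $B=-2$ and $B=-1.1$. For $\alpha\ne\frac12$ and small $b>0$, the branches $E_\alpha$ and $E_{1-\alpha}$ therefore cross at some coupling in this interval.
\end{rem}

\subsection{Models without the duality symmetry}

The general Hamiltonian of~\cite{BNV} allows different amplitudes $\lambda_\epsilon,\lambda_\mu$ for charges and fluxes, and different weights for the two kinds of pair hopping. The amplitude $2\lambda\cos2k_x$ is then replaced by $\lambda_\epsilon\ep{2\iu k_x}+\lambda_\mu\ep{-2\iu k_x}$ in one direction and by its conjugate in the other, and likewise for $k_y$. A plane wave gauge transformation removes the phases of these two numbers. Denoting their moduli by $a$ and $b$, we obtain $H_0+V$, where $V=\Pi V\Pi$ is a nearest neighbour hopping on $S$.

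The spectrum is still symmetric about $0$, and Proposition~\ref{prop:ac} applies when $a,b>0$. The perturbation now couples the two sectors, but the Green function is the same as before. In the decomposition $\caH_\alpha\oplus\caH_{\alpha-1}$, the $4\times4$ matrix $\mathbf G(E)=\Pi(E-H_0)^{-1}\Pi$ is the direct sum of $G(E)$ for $\sigma=\alpha$ and $\overline{G(E)}$ for $\sigma=1-\alpha$.

\begin{prop}
Let $a,b>0$, and let $V=\Pi V\Pi$ be self-adjoint. The eigenvalues $E>\Es$ of $H_0+V$ are the solutions of $\det(V-\mathbf G(E)^{-1})=0$. Their number, with multiplicity, equals the number of positive eigenvalues of the matrix $V-\lim_{E\downarrow\Es}\mathbf G(E)^{-1}$.
\end{prop}

\begin{proof}
As in Proposition~\ref{prop:BS}, $\psi\mapsto\Pi\psi$ maps $\ker(H_0+V-E)$ bijectively onto $\ker(V-\mathbf G(E)^{-1})$. The matrix $\mathbf G(E)^{-1}$ is positive and strictly increasing, so it has a limit as $E\downarrow\Es$. The four ordered eigenvalues of $V-\mathbf G(E)^{-1}$ are continuous and decrease strictly to $-\infty$. Each of them vanishes exactly once if its limit at $\Es$ is positive, and never otherwise.
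\end{proof}

The limiting matrix is elementary, by the proof of Proposition~\ref{prop:edge}. The count of isolated bound states is thus reduced to the signature of an explicit $4\times4$ matrix for these models too.

\end{document}
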